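# A SHORT PROOF OF THE MAIN THEOREM ON MONTE CARLO LIKELIHOOD ESTIMATION FOR DISCRETELY OBSERVED DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

Beskos, Papaspiliopoulos and Roberts constructed an explicit estimator of the transition density of a scalar diffusion and proved that it is unbiased, bounded and a.s. continuous in the parameter. This paper gives an elementary proof of their theorem, for the same estimator and under the same hypotheses. The estimator samples a certain random path at Poisson times. We integrate out the two variables that define this path and find, by the product rule for derivatives, that it is a Brownian bridge. The proof uses no rejection sampling, Poisson thinning, inverse Gaussian laws or path decomposition theorem.

**1. Introduction.** Let $V$ solve the scalar stochastic differential equation

$$dV_s=b(V_s;\theta)\,ds+\sigma(V_s;\theta)\,dB_s,\qquad V_s\in\mathcal V\subseteq\mathbf R,$$

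where $B$ is a Brownian motion and $\theta$ lies in a compact set $\Theta\subset\mathbf R^d$. When $V$ is observed at discrete times, the likelihood is a product of factors $L(\theta)=p_t(v,w;\theta)$, with $p_t$ the transition density. These factors are seldom explicit. Theorem 1 of Beskos, Papaspiliopoulos and Roberts [3] provides a bounded, continuous random function $L(\Xi,\cdot)$ with mean $L(\cdot)$, in which the random element $\Xi$ does not depend on $\theta$. Their Monte Carlo maximum likelihood method rests on this theorem.

The main difficulty is unbiasedness. The proof in [3], the only one we know of, starts from the acceptance probability of the Exact Algorithm [2, 4] and couples its Poisson processes by thinning. It then takes the joint law of the minimum of a Brownian bridge and its location from [13]. The conditional law of the location is written as a mixture of transformed inverse Gaussian laws [2], and each of these is represented through a normal variable. Finally, the proof invokes the decomposition of the bridge at its minimum into two Bessel bridges [1] and couples six auxiliary bridges. Parts of this route recur in later work: [7] uses the rejection and thinning steps, and [10] uses the inverse Gaussian mixture.

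We argue in the opposite direction. The formula for the estimator describes a path $W$, built from a level $m$ and a time $\tau$, and it suffices to find the *unconditional* law of $W$. On a time grid, integrating out $\tau$ gives one term for each grid interval. These are the terms of the derivative in $m$ of a single product, so integrating out $m$ is immediate and leaves the density of a Brownian bridge. We never condition a Brownian path on its minimum.

Several ingredients are known. The reduction in Section 3.1 goes back to [5] and is also the first step in [3]. The Poisson product formula in Section 3.2 underlies the Poisson estimator of [4]. The two-root device in the Appendix is that of Michael, Schucany and Haas [9]. Proposition 1 below is a form of the classical decomposition at the minimum, associated with Williams [15] and Denisov [6]; see [1, 12, 14] for bridges. The closest precedent for our treatment of it is Imhof's approach to such decompositions by factorizing densities [8]. The contribution here is a short, direct verification of the theorem of [3] that assumes none of these results.

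Section 2 states the theorem and Section 3 proves it. Section 4 compares the two proofs. One change of variables is carried out in the Appendix.

**2. Notation and statement of the theorem.** Fix $t>0$ and $v,w\in\mathcal V$. Let $\eta(\cdot,\theta)$ be an antiderivative of $1/\sigma(\cdot;\theta)$, or the negative of one. Then $X_s=\eta(V_s,\theta)$ has unit diffusion coefficient. Denote its drift by $\alpha(\cdot;\theta)$ and put $A(u,\theta)=\int_0^u\alpha(z;\theta)\,dz$. Primes on $\eta$ and $\alpha$ refer to the space variable. The following are assumed for every $\theta\in\Theta$:

(C$_0$) $\eta(\cdot,\theta)$ is $C^2$, and the law of $X$ on $[0,t]$ has the Girsanov density
$$\exp\Big\{\int_0^t\alpha(\omega_s;\theta)\,d\omega_s-\tfrac12\int_0^t\alpha^2(\omega_s;\theta)\,ds\Big\}$$
with respect to Wiener measure with the same starting point;

(C$_1$) $\alpha(\cdot;\theta)$ is $C^1$;

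(C$_2$) $(\alpha^2+\alpha')(\cdot;\theta)$ is bounded below;

(C$_3$) $(\alpha^2+\alpha')(\cdot;\theta)$ is bounded above on every half-line $(z,\infty)$.

Write $\mathcal N_s(u)=(2\pi s)^{-1/2}e^{-u^2/(2s)}$ and

$$l(\theta)=\inf_u\tfrac12(\alpha^2+\alpha')(u;\theta),\qquad \phi(u,\theta)=\tfrac12(\alpha^2+\alpha')(u;\theta)-l(\theta),\qquad r(u,\theta)=\sup_{z>u}\phi(z,\theta).$$

Let $\mathtt E\sim\mathrm{Ex}(1)$ and $\mathtt Z\sim\mathcal N(0,1)$ be independent, and set

$$x=\eta(v,\theta),\qquad y=\eta(w,\theta),\qquad m=\tfrac12\Big(x+y-\sqrt{2t\mathtt E+(y-x)^2}\Big).$$

A bar will denote height above $m$. Thus $\bar x=x-m$ and $\bar y=y-m$ are positive, and

$$2\bar x\bar y=t\mathtt E.\tag{1}$$

Choose a real number $\lambda=\lambda(\mathtt E)\ge\sup_{\theta\in\Theta}r(m,\theta)$, measurably in $\mathtt E$. As in [3], the existence of such a number is part of the definition of the estimator. Given $(\mathtt E,\mathtt Z)$, let $\Psi=\{\mathtt Y_1<\dots<\mathtt Y_\Lambda\}$ be a Poisson process of rate $\lambda$ on $[0,t]$, and put $\mathtt Y_0=0$. Given all of these, let $\mathtt N_1,\dots,\mathtt N_\Lambda$ be independent standard Gaussian vectors in $\mathbf R^3$, forming the columns of a matrix $\mathtt N$. The random element is $\Xi=(\mathtt E,\Psi,\mathtt Z,\mathtt N)$.

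Define $g=1+\mathtt Z^2/\mathtt E-\sqrt{2\mathtt Z^2/\mathtt E+\mathtt Z^4/\mathtt E^2}\in(0,1]$ and

$$\tau_1=\frac{t}{1+g\bar y/\bar x},\qquad \tau_2=\frac{t}{1+g^{-1}\bar y/\bar x},\qquad p_1=\frac{tg\mathtt E+2\bar x^2}{(1+g)(t\mathtt E+2\bar x^2)},\qquad p_2=1-p_1.\tag{2}$$

By (1), $p_1=(\bar x+g\bar y)/[(1+g)(\bar x+\bar y)]\in(0,1)$. For $i=1,2$ and $1\le\ell\le j\le\Lambda$, define $\beta_{ij}$ and $\gamma_{ij\ell}\ge0$ by

$$\beta_{ij}=\begin{cases}\bar x\,(\tau_i-\mathtt Y_j)/\tau_i,&\mathtt Y_j\le\tau_i,\\ \bar y\,(\mathtt Y_j-\tau_i)/(t-\tau_i),&\mathtt Y_j>\tau_i,\end{cases}$$

$$\gamma_{ij\ell}^2=\begin{cases}\dfrac{(\tau_i-\mathtt Y_j)^2(\mathtt Y_\ell-\mathtt Y_{\ell-1})}{(\tau_i-\mathtt Y_\ell)(\tau_i-\mathtt Y_{\ell-1})},&\mathtt Y_j<\tau_i,\\[3mm] \dfrac{(t-\mathtt Y_j)^2(\mathtt Y_\ell-\mathtt Y_{\ell-1}\vee\tau_i)}{(t-\mathtt Y_\ell)(t-\mathtt Y_{\ell-1}\vee\tau_i)},&\mathtt Y_\ell>\tau_i,\\[3mm] 0,&\text{otherwise.}\end{cases}$$

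With $\mathbf e=(1,0,0)$ and $|\cdot|$ the Euclidean norm, the estimator of [3] is $L(\Xi,\theta)=K(\theta)\,a(\Xi,\theta)$, where

$$K(\theta)=|\eta'(w,\theta)|\,\mathcal N_t(y-x)\exp\{A(y,\theta)-A(x,\theta)-l(\theta)t\},$$

$$a(\Xi,\theta)=\sum_{i=1}^2p_i\prod_{j=1}^\Lambda\Big[1-\frac{\phi(\chi_{ij},\theta)}{\lambda}\Big],\qquad \chi_{ij}=m+\Big|\beta_{ij}\mathbf e+\sum_{\ell=1}^j\gamma_{ij\ell}\mathtt N_\ell\Big|.$$

Empty products equal $1$.

THEOREM 1 ([3], Theorem 1). *Assume* (C$_0$)–(C$_3$) *and:*

(Cnt1) *$\alpha$, $\alpha'$ and $A$ are continuous on $\mathbf R\times\Theta$;*

(Cnt2) *$l$ is continuous, and so are $\eta(u,\cdot)$ and $\eta'(u,\cdot)$ for each $u\in\mathcal V$.*

*Then:*

(i) *$\mathbb E[L(\Xi,\theta)]=L(\theta)$ for every $\theta\in\Theta$;*

(ii) *almost surely, $L(\Xi,\cdot)$ is continuous on $\Theta$;*

(iii) *for some constant $M$, almost surely $|L(\Xi,\theta)|<M$ for all $\theta\in\Theta$.*

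REMARK 1. A density is determined only almost everywhere. Here $p_t(v,w;\theta)$ is the version continuous in $w$, whose existence is shown in Section 3.1.

The statistical use of the theorem is through the following consequence, also from [3].

COROLLARY 1. *The function $L(\cdot)$ is continuous. If $\Xi^1,\Xi^2,\dots$ are independent copies of $\Xi$, then a.s. $N^{-1}\sum_{j\le N}L(\Xi^j,\cdot)\to L(\cdot)$ uniformly on $\Theta$.*

PROOF. By Theorem 1, $L(\Xi,\cdot)$ is a bounded random element of the separable Banach space $C(\Theta)$ with mean $L(\cdot)$. Averages of i.i.d. elements of a separable Banach space with integrable norm converge a.s. in norm to their mean [11]. □

**3. Proof of Theorem 1.** Sections 3.1–3.3 prove (i). There $\theta$ is fixed and is dropped from $A$, $l$ and $\phi$. Section 3.4 proves (ii) and (iii).

3.1. *Reduction to a Brownian bridge.* By Itô's formula for $A$, the density in (C$_0$) equals

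$$\exp\Big\{A(\omega_t)-A(x)-lt-\int_0^t\phi(\omega_s)\,ds\Big\}.$$

Conditioning the Wiener path on its endpoint gives the density of $X_t$. The change of variables $y=\eta(w,\theta)$ then gives

$$L(\theta)=K(\theta)\,\mathbb E\exp\Big\{-\int_0^t\phi(W^{x,y}_s)\,ds\Big\},\tag{3}$$

where $W^{x,y}$ is a Brownian bridge from $(0,x)$ to $(t,y)$. We may realize it as $W^{0,0}_s+x+(y-x)s/t$. Since $\phi$ is continuous and nonnegative, bounded convergence shows that the right side of (3) is continuous in $w$.

3.2. *The path sampled by the estimator.* Given $(\mathtt E,\mathtt Z)$, and independently of $(\Psi,\mathtt N)$, make two further draws. First choose $I=i$ with probability $p_i$ and put $\tau=\tau_I$. Then form a path $R$ in $\mathbf R^3$ by joining two independent Brownian bridges, one from $(0,\bar x\mathbf e)$ to $(\tau,0)$ and one from $(\tau,0)$ to $(t,\bar y\mathbf e)$. Set

$$W_s=m+|R_s|,\qquad 0\le s\le t.$$

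Condition on $(\mathtt E,\mathtt Z,\Psi)$ and $I=i$. The mean of $R_{\mathtt Y_j}$ is $\beta_{ij}\mathbf e$. To compare covariances, write

$$\gamma_{ij\ell}^2=\begin{cases}(\tau-\mathtt Y_j)^2\Big[\dfrac1{\tau-\mathtt Y_\ell}-\dfrac1{\tau-\mathtt Y_{\ell-1}}\Big],&\tau>\mathtt Y_j,\\[3mm] (t-\mathtt Y_j)^2\Big[\dfrac1{t-\mathtt Y_\ell\vee\tau}-\dfrac1{t-\mathtt Y_{\ell-1}\vee\tau}\Big],&\tau<\mathtt Y_j.\end{cases}\tag{4}$$

The brackets telescope, so for $j\le k$,

$$\sum_{\ell=1}^j\gamma_{ij\ell}\gamma_{ik\ell}=\begin{cases}\mathtt Y_j(\tau-\mathtt Y_k)/\tau,&\mathtt Y_k<\tau,\\ (\mathtt Y_j-\tau)(t-\mathtt Y_k)/(t-\tau),&\mathtt Y_j>\tau,\\ 0,&\text{otherwise.}\end{cases}\tag{5}$$

This is the covariance of each of the three independent coordinates of $R$ at times $\mathtt Y_j$ and $\mathtt Y_k$. Hence $(\chi_{ij})_j$ and $(W_{\mathtt Y_j})_j$ have the same conditional law, and

$$\mathbb E[a(\Xi,\theta)]=\mathbb E\prod_{j=1}^\Lambda\big[1-\phi(W_{\mathtt Y_j})/\lambda\big].$$

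All factors lie in $[0,1]$, because $0\le\phi\le\lambda$ on $[m,\infty)$.

Now condition instead on $(\mathtt E,\mathtt Z,I,R)$, which fixes $\lambda$ and $W$. Summing over the number of Poisson points, the product has conditional mean

$$\sum_{k\ge0}\frac{e^{-\lambda t}}{k!}\Big(\int_0^t[\lambda-\phi(W_s)]\,ds\Big)^k=\exp\Big\{-\int_0^t\phi(W_s)\,ds\Big\}.$$

In view of (3), part (i) follows from the next statement.

PROPOSITION 1. *The process $W$ is a Brownian bridge from $(0,x)$ to $(t,y)$.*

3.3. *Proof of Proposition 1.* For $s,c,c'>0$, put

$$h_s(c)=-\mathcal N_s'(c)=\frac cs\,\mathcal N_s(c),\qquad q_s(c,c')=\mathcal N_s(c-c')-\mathcal N_s(c+c').$$

Fix times $0=s_0<s_1<\dots<s_{n+1}=t$ and real numbers $u_1,\dots,u_n$. Put $u_0=x$, $u_{n+1}=y$ and $u_*=\min_{0\le j\le n+1}u_j$. We compute the density of $(W_{s_1},\dots,W_{s_n})$ at $(u_1,\dots,u_n)$. Only levels $m<u_*$ contribute. For these, write $\bar u_j=u_j-m$ and

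$$Q_j(m)=q_{s_{j+1}-s_j}(\bar u_j,\bar u_{j+1}),\qquad 0\le j\le n.$$

*The law of $(m,\tau)$.* The Appendix shows, by one substitution, that given $m$ the time $\tau$ has density

$$s\mapsto\frac{h_s(\bar x)\,h_{t-s}(\bar y)}{h_t(\bar x+\bar y)},\qquad 0<s<t.\tag{6}$$

This holds for arbitrary $\bar x,\bar y,t>0$. Since (6) has total mass one, we also obtain

$$\int_0^T h_s(c)\,h_{T-s}(c')\,ds=h_T(c+c'),\qquad c,c',T>0.\tag{7}$$

The level $m$ decreases with $\mathtt E$, so by (1) its distribution function is $e^{-2\bar x\bar y/t}=\mathcal N_t(\bar x+\bar y)/\mathcal N_t(y-x)$ for $m<x\wedge y$. Differentiating in $m$ and multiplying by (6), we find that $(m,\tau)$ has density

$$\frac{2\,h_\tau(\bar x)\,h_{t-\tau}(\bar y)}{\mathcal N_t(y-x)}.\tag{8}$$

*The law of $W$ given $(m,\tau)$.* Let $G_s(\xi)=(2\pi s)^{-3/2}e^{-|\xi|^2/(2s)}$ for $\xi\in\mathbf R^3$. For $|\xi|=c>0$ we have $G_s(\xi)=h_s(c)/(2\pi c)$, and polar coordinates give

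$$\int_{|\zeta|=c'}G_s(\zeta-\xi)\,dS(\zeta)=\frac{2\pi c'^2}{(2\pi s)^{3/2}}\int_{-1}^1e^{-(c^2+c'^2-2cc'z)/(2s)}\,dz=\frac{c'}{c}\,q_s(c,c').\tag{9}$$

Suppose $s_k<\tau<s_{k+1}$. With $\xi_0=\bar x\mathbf e$, the density of $(R_{s_1},\dots,R_{s_k})$ is

$$\frac{G_{\tau-s_k}(\xi_k)}{G_\tau(\xi_0)}\prod_{j<k}G_{s_{j+1}-s_j}(\xi_{j+1}-\xi_j).$$

Integrate $\xi_k,\dots,\xi_1$, in this order, over the spheres of radii $\bar u_k,\dots,\bar u_1$. On these spheres the first fraction equals $(\bar x/\bar u_k)\,h_{\tau-s_k}(\bar u_k)/h_\tau(\bar x)$. By (9), the product contributes $(\bar u_k/\bar x)\prod_{j<k}Q_j(m)$. The same computation applies to the second bridge read backward in time, since $q_s$ is symmetric. The conditional density of $(W_{s_1},\dots,W_{s_n})$ is therefore

$$\frac{h_{\tau-s_k}(\bar u_k)}{h_\tau(\bar x)}\cdot\frac{h_{s_{k+1}-\tau}(\bar u_{k+1})}{h_{t-\tau}(\bar y)}\prod_{j\ne k}Q_j(m).\tag{10}$$

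This includes the cases $k=0$ and $k=n$, in which one of the fractions is $1$.

*The product rule.* Multiply (8) by (10); the denominators in (10) cancel. By (7) and the definition of $Q_k$,

$$\int_{s_k}^{s_{k+1}}2\,h_{\tau-s_k}(\bar u_k)\,h_{s_{k+1}-\tau}(\bar u_{k+1})\,d\tau=2\,h_{s_{k+1}-s_k}(u_k+u_{k+1}-2m)=-Q_k'(m).$$

Summing over $k$ and integrating over $m$, the required density is

$$\frac{-1}{\mathcal N_t(y-x)}\int_{-\infty}^{u_*}\sum_{k=0}^nQ_k'(m)\prod_{j\ne k}Q_j(m)\,dm=\frac{-1}{\mathcal N_t(y-x)}\Bigg[\prod_{j=0}^nQ_j(m)\Bigg]_{m=-\infty}^{m=u_*}.$$

At $m=u_*$ some $\bar u_j$ is zero, so the product vanishes. As $m\to-\infty$, $Q_j(m)\to\mathcal N_{s_{j+1}-s_j}(u_{j+1}-u_j)$. The density is thus

$$\frac1{\mathcal N_t(y-x)}\prod_{j=0}^n\mathcal N_{s_{j+1}-s_j}(u_{j+1}-u_j),$$

which is that of the Brownian bridge. Since $W$ has continuous paths, this proves the proposition. □

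3.4. *Continuity and boundedness.* Fix an outcome with $\mathtt E>0$ and $0<\mathtt Y_1<\dots<\mathtt Y_\Lambda<t$, and let $\theta$ vary. The quantities $g$, $\lambda$, $\Psi$ and $\mathtt N$ stay fixed. By (Cnt2), $m$ and the positive numbers $\bar x,\bar y$ are continuous in $\theta$. Hence so are $p_i$ and $\tau_i\in(0,t)$.

The two formulas for $\beta_{ij}$ both vanish at $\tau_i=\mathtt Y_j$, so $\beta_{ij}$ is continuous. By (4), $\gamma_{ij\ell}$ is a continuous function of $\tau_i$ away from $\mathtt Y_j$. It is also continuous at $\mathtt Y_j$, because (5) with $k=j$ gives $\gamma_{ij\ell}^2\le|\tau_i-\mathtt Y_j|$. Thus each $\chi_{ij}$ is continuous in $\theta$. By (Cnt1) and (Cnt2), $\phi$ is jointly continuous and $K$ is continuous. This proves (ii).

Finally, $\chi_{ij}\ge m$ gives $0\le\phi(\chi_{ij},\theta)\le\lambda$, so $0\le a(\Xi,\theta)\le1$ for all $\theta$. As $\Theta$ is compact, (iii) holds with $M=1+\max_\Theta K$. □

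**4. Discussion.** Apart from Itô's formula and the Girsanov density assumed in (C$_0$), the proof uses only calculus and the definitions of the Brownian bridge and the Poisson process.

There are three savings relative to [3]. First, the Poisson formula holds at any rate, so it can be applied directly at rate $\lambda$. This removes the rejection sampler, its planar Poisson process and the thinning argument. Second, the covariance identity (5) replaces the coupling of six bridges, and it also gives continuity at the delicate points $\tau_i=\mathtt Y_j$. Third, only the unconditional law of $W$ enters (3). So we need not know beforehand the law of the minimum of a Brownian bridge, the law of its location, or the law of the path given both. The inverse Gaussian representations and the decomposition theorem give way to one substitution and the product rule.

The classical facts come out as by-products. The path $W$ attains its minimum $m$ at time $\tau$ and, by (8) and (10), decomposes there as in [1, 13]. The $k$th term in the product rule corresponds to the minimum falling between $s_k$ and $s_{k+1}$.

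## APPENDIX: THE DENSITY OF $\tau$

We prove (6). Fix $\bar x,\bar y,t>0$ and $\mathtt E=2\bar x\bar y/t$, so that the quantities in (2) are functions of $\mathtt Z$ alone. For $0<s<t$, put

$$z(s)=\frac{\bar ys-\bar x(t-s)}{\sqrt{ts(t-s)}},\qquad \rho(s)=\frac{t\bar x\bar y}{(\bar x+\bar y)\,[\bar ys+\bar x(t-s)]}.$$

Then

$$z(s)^2=\frac{\bar x^2}{s}+\frac{\bar y^2}{t-s}-\frac{(\bar x+\bar y)^2}{t},\qquad z'(s)=\frac{\sqrt t\,[\bar ys+\bar x(t-s)]}{2[s(t-s)]^{3/2}}.$$

Hence $z$ is an increasing bijection from $(0,t)$ onto $\mathbf R$, and

$$2\rho(s)\,\mathcal N_1(z(s))\,z'(s)=\frac{\bar x\bar y\,t^{3/2}}{(\bar x+\bar y)[s(t-s)]^{3/2}}\,\mathcal N_1(z(s))=\frac{h_s(\bar x)\,h_{t-s}(\bar y)}{h_t(\bar x+\bar y)}.\tag{11}$$

At the point $s=t/(1+\kappa\bar y/\bar x)$, where $\kappa>0$, we have

$$z(s)=\sqrt{\mathtt E/2}\,\big(\kappa^{-1/2}-\kappa^{1/2}\big),\qquad \rho(s)=\frac{\bar x+\kappa\bar y}{(1+\kappa)(\bar x+\bar y)}.$$

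By its definition, $g\le1$ and $g+g^{-1}-2=2\mathtt Z^2/\mathtt E$. Taking $\kappa=g$ and $\kappa=g^{-1}$ therefore gives

$$z(\tau_1)=|\mathtt Z|,\qquad z(\tau_2)=-|\mathtt Z|,\qquad \rho(\tau_1)=p_1,\qquad \rho(\tau_2)=p_2.$$

For bounded measurable $f$, let $F=(\rho f)\circ z^{-1}$. By the symmetry of $\mathtt Z$,

$$\mathbb E[p_1f(\tau_1)+p_2f(\tau_2)]=\mathbb E[F(|\mathtt Z|)+F(-|\mathtt Z|)]=2\,\mathbb E[F(\mathtt Z)]=\int_0^tf(s)\,2\rho(s)\,\mathcal N_1(z(s))\,z'(s)\,ds.$$

The left side is $\mathbb E[f(\tau)\mid m]$, so (11) gives (6). □
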